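\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cell}[1]{\langle #1\rangle}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Place}{\mathrm{Place}}
\newcommand{\code}{\mathrm{code}}

\title{Unshuffling a Square in Time $2^{O(\sqrt{n\log n})}$,\\
with Matching Hardness for Two Letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A string is a {\em square} if it can be split into two identical
subsequences. Recognizing squares is known to be NP-complete, even over
the binary alphabet. We give an algorithm that recognizes squares of
length~$n$, over any alphabet, in time $2^{O(\sqrt{n\log n})}$ and
polynomial space. We also give a matching reduction from constraint
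satisfaction to binary squares. It shows that the power $n^{1/2}$ in the
exponent is optimal under the Satisfiability Hypothesis. It also shows
that time $2^{o(\sqrt{n\log n})}$ for binary strings would give a
$k^{o(k)}$ time algorithm for detecting $k$-cliques in graphs with
$k^{8/7}$ vertices.
\end{abstract}

\section{Introduction}

For strings $u$ and~$v$, let $u\odot v$ be the set of {\em shuffles} of
$u$ and~$v$, namely the strings whose positions can be partitioned into a
subsequence spelling~$u$ and a subsequence spelling~$v$. A member of
$u\odot u$ is called a {\em square}, and {\sc Square} is the problem of
deciding whether a given string is a square. This paper shows that
{\sc Square} can be solved in time $2^{O(\sqrt{n\log n})}$, and proves
matching conditional lower bounds for every alphabet with at least two
symbols.

Mansfield~\cite{Man82} showed that $w\in u\odot v$ can be tested in
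polynomial time. The analogous question for an unbounded number of strings
is NP-complete, by Mansfield~\cite{Man83} and by Warmuth and
Haussler~\cite{WH}. The complexity of {\sc Square} was posed as a question
by Erickson~\cite{Eri}; see also~\cite{HRS}. Buss and Soltys~\cite{BS}
and, independently, Rizzi and Vialette~\cite{RV} proved it NP-complete.
Buss and Soltys used nine symbols, remarked that seven suffice, and
conjectured that two do. Bulteau and Vialette~\cite{BV} proved this
conjecture, and theirs is the strongest earlier hardness result we know
of. Our reduction gives an independent proof of it.

Less has been done on algorithms. He and Post~\cite{HP} showed that
asymptotically half of the binary strings of even length are squares, and
indicated how to unshuffle a random binary square quickly. The exact
recognizers in use, such as those of~\cite{Zwi}, maintain the set of
reachable configurations of a queue automaton from~\cite{BS}. We know of
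no earlier subexponential bound for the worst case, and of no earlier
reduction that reaches the power $n^{1/2}$ for binary strings.

Any superpolynomial lower bound for {\sc Square} implies
$\mathrm P\ne\mathrm{NP}$, so ours are conditional. We do not use the
Exponential Time Hypothesis, since its refutation was announced in October
2026 (see~\cite{MIT}). To show that the power $n^{1/2}$ is optimal we use
the {\em Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH}.
This states that there is no $\epsilon>0$ for which satisfiability of CNF
formulas of bit length~$L$ can be decided in deterministic time
$2^{O(L^{1-\epsilon})}$. SH is too coarse to see the factor
$\sqrt{\log n}$. For that factor we compare with the problem of detecting
a $k$-clique in a graph with $k^{8/7}$ vertices. Exhaustive search takes
time $k^{O(k)}$, and we know of no $k^{o(k)}$ time algorithm. That none
exists is a separate assumption, which we do not derive from~SH. For the
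closely related problem $k\times k$ {\sc Clique}, see~\cite{LMS,Mol}.

Both lower bounds come from one reduction, which starts from the following
problem~{\sc Csp}. An instance~$S$ with parameters $k$, $D\ge2$
and~$\Delta$ has variables $1,\ldots,k$, taking values in
$\{0,\ldots,D-1\}$. Each variable~$v$ has a set $\Gamma(v)$ of at most
$\Delta$ variables, with $v\in\Gamma(v)$. For each $v'\in\Gamma(v)$ there
is a set $A_{vv'}$ of allowed pairs of values, and $A_{vv}$ contains only
pairs of the form $(a,a)$. A {\em solution} is an assignment~$f$ with
$(f(v),f(v'))\in A_{vv'}$ for all $v$ and all $v'\in\Gamma(v)$.

From~\cite{BS} we take the queue automaton and the general plan of the
reduction: load a certificate onto the queue, test it in successive
passes, and prove separately that the passes stay synchronized. Cutting a
computation into rows is essentially the leveling of one-queue layouts by
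Heath and Rosenberg~\cite{HR}. The algorithm adapts the divide-and-conquer
methods of Lipton and Tarjan~\cite{LT} and Baker~\cite{Bak} for planar
graphs.

\section{Mathematical preliminaries}

We write $\varepsilon$ for the empty string, $w[p..q]$ for the symbols
of~$w$ in positions $p$ through~$q$, and $w^{\mathrm{rev}}$ for the
reversal of~$w$. Powers and products denote concatenation. A {\em run} is
a maximal nonempty block of equal consecutive symbols. Logarithms have
base~2.

The queue automaton of~\cite[Section~2]{BS} starts with an empty queue and
reads $w$ from left to right. On each symbol it either {\em pushes} that
symbol onto the back of the queue, or {\em pops} an equal symbol from the
front. A computation is {\em accepting} if it ends with an empty queue.
The string~$w$ is a square iff it has an accepting computation. In such a
computation the pushed symbols and the popped symbols spell the same
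string~$u$, and $w\in u\odot u$. ``Time~$p$'' means the moment when
$p$~symbols have been read.

\begin{dfn}
Let $(x_0,\ldots,x_r)$ be a sequence of strings, called {\em rows}.
A {\em trace} for it is a sequence $Q_0,\ldots,Q_j$, with $j\le r$, such
that $Q_0=x_0$ and $x_i\in Q_{i-1}\odot Q_i$ for $1\le i\le j$. The
sequence of rows is {\em solvable} if it has a trace with $j=r$ and
$Q_r=\varepsilon$.
\end{dfn}

\begin{lem}\label{lem:rows}
A nonempty string is a square iff it is the concatenation of a solvable
sequence of nonempty rows.
\end{lem}
\begin{proof}
Given a trace ending in~$\varepsilon$, push~$x_0$, and then, while
reading each later row~$x_i$, pop $Q_{i-1}$ and push~$Q_i$. Conversely,
cut an accepting computation into rows from left to right. If a row starts
with an empty queue, let it consist of one symbol. If it starts with queue
$Q\ne\varepsilon$, end it when the last symbol of~$Q$ is popped. The queue
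contents at the ends of the rows form the required trace.
\end{proof}

\begin{lem}\label{lem:cut}
A sequence $(x_0,\ldots,x_r)$ of total length~$\nu$ is solvable iff there
are factorizations $x_i=x_i'x_i''$ such that $(x_0',\ldots,x_r')$ and
$(x_0'',\ldots,x_r'')$ are both solvable and have total length at most
$\nu/2+1$.
\end{lem}
\begin{proof}
Two traces can be concatenated term by term, which gives one direction.
For the other, fix a trace with $Q_r=\varepsilon$, put
$Q_{-1}=\varepsilon$, and fix a splitting of each $x_i$ into $Q_{i-1}$
and~$Q_i$. Note that $\nu=2\sum_i|Q_i|$ is even. If $\nu>0$, take the
least~$i$ such that $x_i$ is nonempty and its first symbol belongs
to~$Q_{i-1}$; the last nonempty row has this property. Then $x_{i-1}$ is
nonempty, and by minimality its first symbol also belongs to~$Q_{i-1}$.
Both symbols are the first symbol of~$Q_{i-1}$, so deleting them leaves a
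solvable sequence. Do this $\lfloor\nu/4\rfloor$ times, and let $x_i'$ be
the prefix deleted from~$x_i$. The prefixes deleted from the $Q_i$'s show
that $(x_0',\ldots,x_r')$ is solvable.
\end{proof}

The next lemma will often be used without comment.

\begin{lem}\label{lem:runs}
Let $x$ have the $K$ runs $\tau_1^{e_1},\ldots,\tau_K^{e_K}$. Then
$x\in Q\odot Q'$ iff $Q=\prod_j\tau_j^{y_j}$ and
$Q'=\prod_j\tau_j^{e_j-y_j}$ for some integers $0\le y_j\le e_j$. In this
case $Q$ has at most $K$ runs. If it has exactly~$K$, then $y_j$ is the
length of its $j$-th run, so $Q$ determines~$Q'$.
\end{lem}
\begin{proof}
Let $y_j$ count the symbols that the $j$-th run of~$x$ gives to~$Q$. The
string $\prod_j\tau_j^{y_j}$ has $K$ runs if every $y_j$ is positive, and
fewer otherwise.
\end{proof}

\section{Main Result}

\begin{thm}\label{thm:main}
\leavevmode
\begin{description}
\item[\rm (a)] Over any alphabet, {\sc Square} can be decided for strings
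of length~$n$ in deterministic time $2^{O(\sqrt{n\log n})}$ and polynomial
space.
\item[\rm (b)] From an instance~$S$ of {\sc Csp} one can compute, in time
polynomial in $k$, $D$ and~$\Delta$, a binary string~$w_S$ of length
\[
O\bigl(k\,(k+D\Delta(D+\Delta))\log D\bigr)
\]
which is a square iff $S$ has a solution.
\end{description}
\end{thm}

Both parts are unconditional. They match in the following sense.

\begin{cor}\label{cor:lower}
Fix any alphabet with at least two symbols.
\begin{description}
\item[\rm (a)] If SH holds, there is no $\epsilon>0$ for which
{\sc Square} can be decided in time $2^{O(n^{1/2-\epsilon})}$.
\item[\rm (b)] If {\sc Square} can be decided in time
$2^{o(\sqrt{n\log n})}$, then $k$-cliques in graphs with at most $k^{8/7}$
vertices can be detected in time $k^{o(k)}$.
\end{description}
\end{cor}
\begin{proof}
(a) The usual transformations turn a CNF formula of length~$L$ into an
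equisatisfiable one with $k=O(L)$ clauses, at most three literals per
clause, and at most three occurrences of each variable. Give each clause a
{\sc Csp} variable that selects one of its literals, and forbid
complementary selections. Here $D=3$ and $\Delta=7$, so $|w_S|=O(L^2)$.
We may assume $\epsilon<1/2$, and the supposed algorithm then decides
satisfiability in time $2^{O(L^{1-2\epsilon})}$.

(b) Let $k\ge2$ and $D=\lceil k^{1/7}\rceil$. Add isolated vertices so
that the graph splits into $k$ parts of size~$D$. Try all of the at most
$4^k$ choices of how many clique vertices lie in each part. For each
choice, take $k$ variables, each ranging over the appropriate part. Call
a variable together with a value an {\em option}. Two options for
different variables {\em conflict} if their vertices are equal or
nonadjacent. We must choose one option for each variable, without
conflicts.

We lower the degree by the method of Kleitman and Winston~\cite{KW}.
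While some remaining option conflicts with at least $D^2$ remaining
options, branch: either delete it, or delete all options that conflict
with it. Every solution survives in some branch. A branch has at most $kD$
steps, of which at most $k/D$ are of the second kind. So there are at most
$\sum_{j\le k/D}\binom{kD}{j}\le(eD^2)^{k/D}=2^{O(k)}$ branches. Each ends
in an instance~$S$ of {\sc Csp} with $\Delta=D^3+1$, where the sets
$A_{vv}$ record the remaining options. Then
$n=|w_S|=O(k(k+D^7)\log D)=O(k^2\log k)$, so $\sqrt{n\log n}=O(k\log k)$.
The total time is $2^{O(k)}2^{o(k\log k)}=k^{o(k)}$.
\end{proof}

We first prove part~(a) of Theorem~\ref{thm:main}, which is much the
shorter.

\paragraph*{The algorithm.}
We begin with the case in which the rows are known.

\begin{lem}\label{lem:solve}
Solvability of a sequence of nonempty rows of total length~$\nu$ can be
decided in time $2^{O(\sqrt{\nu\log\nu})}$ and polynomial space.
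\end{lem}
\begin{proof}
Use exhaustive search if $\nu\le8$. Otherwise let
$d=\lceil\sqrt{\nu/\log\nu}\,\rceil$, and choose a residue class of
indices modulo~$d$ whose rows have total length at most $\nu/d$. Try all
of the at most $2^{\nu/d}$ ways to split each of these rows into two
subsequences $P$ and~$P'$. Cut the sequence at each such row, ending one
piece with the row~$P$ and starting the next with the row~$P'$. The
sequence is solvable iff, for some choice, all the pieces are solvable.

There are at most $\nu+1$ pieces, each with at most $d+1$ rows. Test each
piece by Lemma~\ref{lem:cut}, trying at most $(\nu+1)^{d+1}$
factorizations. An empty row forces both adjacent terms of a trace to be
empty, so it merely separates independent subproblems. In all we make
$2^{O(\sqrt{\nu\log\nu})}$ recursive calls, each of total length at most
$\nu/2+1\le2\nu/3$. The exponents at successive depths are bounded by a
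geometric series, which gives the time bound. The depth is $O(\log\nu)$,
and each level uses polynomial space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We solve a more general problem. Given $(P,y,P')$, can $y$ be factored
into nonempty rows $x_1,\ldots,x_r$ so that $(P,x_1,\ldots,x_r,P')$ is
solvable? By Lemma~\ref{lem:rows}, {\sc Square} is the case
$(\varepsilon,w,\varepsilon)$. If $y=\varepsilon$, the answer is yes iff
$P=P'$. Otherwise let $\nu=|y|$. The answer is no unless
$|P|,|P'|\le\nu$, and we use exhaustive search if $\nu\le8$.

Let $B=\lceil\sqrt{\nu\log\nu}\,\rceil$, and consider a suitable
factorization and its trace. Each row boundary in~$y$ carries one term of
the trace. Call a boundary {\em cheap} if it is an end of~$y$ or is
adjacent to a row of length at most~$B$. The term at a cheap boundary is
$P$, or~$P'$, or a subsequence of the at most $2B$ symbols within
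distance~$B$ of the boundary. Cut $y=y_1y_2y_3$ at the last cheap boundary
with position $\le\nu/2$ and at the first one with position $>\nu/2$. Let
$Q$ and~$Q'$ be the terms there. Then $|y_1|,|y_3|\le\nu/2$. Also $y_2$ is
a single row or consists of rows longer than~$B$, so it has at most
$\nu/B+1$ rows.

The algorithm tries all choices of the two cuts, of $Q$ and~$Q'$, and of
the rows of~$y_2$. There are
$2^{O(B)}\nu^{O(\nu/B+1)}=2^{O(\sqrt{\nu\log\nu})}$ choices. For each, it
applies Lemma~\ref{lem:solve} to the sequence consisting of~$Q$, the rows
of~$y_2$, and~$Q'$, omitting $Q$ or~$Q'$ if empty. It then recurses on
$(P,y_1,Q)$ and $(Q',y_3,P')$. If all three answers are yes, the three
traces join into one. The time and space bounds follow as in
Lemma~\ref{lem:solve}.
\end{proof}

\paragraph*{The program.}
The remainder of the paper proves part~(b). We first build a sequence of
binary rows $(s_0,\ldots,s_r)$, called the {\em program}, which is
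solvable iff $S$ has a solution. We then assemble the rows into one
string, in a way that forces every accepting computation to respect them.

The {\em cell} of size~$d$ is $\cell d=0^d1^d$. Every row of the program
is a product of cells. We say that rows $x_1,\ldots,x_j$ {\em transform}
$Q_0$ into~$Q_j$ if there are strings $Q_1,\ldots,Q_{j-1}$ with
$x_i\in Q_{i-1}\odot Q_i$ for $1\le i\le j$. The program is built from two
operations, each of which is a pair of rows:
\[
\Add(\rho)=\Bigl(\cell{20}^K,\ \prod_{j=1}^K\cell{20+\rho_j}\Bigr),
\qquad
\Place(\theta)=\Bigl(\cell{20}^K,\ \prod_{j=1}^K\cell{20-\theta_j}\Bigr).
\]
They differ in how they are used. $\Add$ is applied to strings with exactly
$2K$ runs, and is deterministic. $\Place$ is applied to strings with fewer
runs. Its first row is called a {\em spreading row}.

\begin{lem}\label{lem:add}
Let $q=\prod_{j=1}^K0^{y_j}1^{z_j}$, where $0<y_j,z_j<20$ and
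$y_j,z_j\ge-\rho_j$. Then $\Add(\rho)$ transforms $q$ into
$\prod_j0^{y_j+\rho_j}1^{z_j+\rho_j}$, and into nothing else.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:runs} twice. The intermediate string is
$\prod_j0^{20-y_j}1^{20-z_j}$, which has $2K$ runs.
\end{proof}

\begin{dfn}
Let $V\in\{4,16\}$. A {\em $V$-template} is a sequence of $K$ {\em slots}
with {\em thresholds} $\theta_1,\ldots,\theta_K$. Each slot is
{\em exact} ($\theta_j=V$), {\em ordinary} ($\theta_j\in\{2,6,10\}$), or
{\em free} ($\theta_j=-2$). A maximal block of free slots is a {\em gap}.
Every gap must have an exact slot immediately on each side.
A {\em placement} of a string~$q$ is a factorization
$q=\prod_{j=1}^K0^{y_j}1^{z_j}$ with $y_j,z_j\ge\max(0,\theta_j)$. We say
that slot~$j$ {\em holds} $0^{y_j}1^{z_j}$.
\end{dfn}

\begin{lem}\label{lem:place}
Let $\theta$ be a $V$-template, and let $q$ be a product of cells whose
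sizes are positive multiples of~$4$ and at most~$V$.
\begin{description}
\item[\rm (a)] $\Place(\theta)$ transforms $q$ into precisely the strings
$\prod_j0^{y_j-\theta_j}1^{z_j-\theta_j}$ given by placements of~$q$.
\item[\rm (b)] In a placement, each exact slot holds a whole cell of~$q$
of size~$V$, and each ordinary slot holds a whole cell of size greater
than its threshold. A gap with $g$ slots holds at most $g$ whole cells and
nothing else.
\end{description}
Thus the exact slots disappear from the string in~{\rm(a)}, and every
other slot contributes two runs to it.
\end{lem}
\begin{proof}
The spreading row yields the strings $\prod_j0^{20-y_j}1^{20-z_j}$ with
$q=\prod_j0^{y_j}1^{z_j}$. Since $y_j,z_j\le V\le16$, each of these has
$2K$ runs. Part~(a) now follows from Lemma~\ref{lem:runs}.

An exact slot holds two whole runs of~$q$, because no run is longer
than~$V$. The neighbors of an ordinary slot are not free, so the slot and
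its neighbors all hold both symbols. Hence an ordinary slot also holds two
whole runs. These form a cell, whose size differs from the threshold
modulo~4. Finally, a gap lies between two whole cells, and each of its
slots holds at most one of the descents to a new run of~$1$'s; that is,
$g$ slots hold at most $g$ runs of~$1$'s.
\end{proof}

Let $\beta=2\lceil\log D\rceil$. Assign to the values~$a$ distinct sets
$\code(a)\subseteq\{1,\ldots,\beta\}$ of size $\beta/2$, for instance by
listing the bits of~$a$ and their complements. A {\em certificate} is a
tuple $I=(I_1,\ldots,I_k)$ of subsets of $\{1,\ldots,\beta\}$ with
$\sum_v|I_v|=k\beta/2$. It is represented by
\[
C(I)=\Bigl(\prod_{v=1}^k\cell2^2\,\cell2\prod_{i=1}^\beta\cell{d_{v,i}}\Bigr)\cell2^2,
\qquad
d_{v,i}=\begin{cases}6&\text{if } i\in I_v,\\ 2&\text{otherwise.}\end{cases}
\]
So the {\em block} of variable~$v$ consists of a two-cell {\em spacer}, an
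{\em anchor} cell, and $\beta$ {\em data} cells. One more spacer follows
the last block.

The program consists of a loader, one tester for each variable, and an
eraser. The {\em loader} is the row $s_0=\cell4^{k(\beta+4)+2+k\beta/2}$
followed by $\Place(\theta)$ for the $4$-template
\[
\theta=\bigl(2,2,2,4,(-2,4)^\beta\bigr)^k,\,2,\,2,
\]
where exponents denote repetition. There are $k(\beta+4)+2$ non-free
slots. So a placement of~$s_0$ puts one cell into each of $k\beta/2$ free
slots, and these may be chosen arbitrarily. By Lemma~\ref{lem:place}, the
possible results are exactly the strings $C(I)$ for certificates~$I$.

We now define the {\em tester} for a variable~$v$. The idea is that the
distance by which a block is displaced within a template can encode a
value. This lets one template carry the value of~$v$ to all the blocks
that must be compared with it. Let $\Gamma(v)=\{v_1<\cdots<v_t\}$. Call
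the blocks of these variables, their spacers, and the final spacer
{\em active}. Put
\[
F=D(\beta+1),\qquad G=(2D+\Delta)F,\qquad
\delta(j,a,b)=(2a+j)F+b(\beta+1).
\]
For each $j$ with $1\le j\le t$, the numbers $\delta(j,a,b)$ are distinct
multiples of $\beta+1$ in $[0,G]$. Also
$\delta(j+1,a',b')-\delta(j,a,b)$ lies strictly between $2(a'-a)F$ and
$2(a'-a+1)F$. Hence
\begin{equation}\label{eq:same}
0\le\delta(j+1,a',b')-\delta(j,a,b)\le2F
\quad\Longleftrightarrow\quad a'=a.
\end{equation}
The tester has six operations. We describe them by reference to their
action on~$C(I)$, but their rows do not depend on~$I$.
\begin{description}
\item[\em Step 1.] Add 14 to the cells of the active spacers, and 2 to all
other cells.
\item[\em Step 2.] Apply $\Place$ with the $16$-template that has the slots
$16,(-2)^{G+2},16$ for each active spacer, and one slot of threshold~2 for
each other cell.
\end{description}
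After Step~1 the only cells of size~16 are those of the active spacers.
They must fill the exact slots, and so the gaps stay empty. The unique
result is therefore $C(I)$ with each active spacer replaced by a
{\em buffer} $\cell2^{G+2}$.
\begin{description}
\item[\em Step 3.] Add 14 to the buffer cells, 2 to the anchors of active
blocks, 6 to the data cells of active blocks, and 10 to all other cells.
\end{description}
Now the buffer cells have size~16, the active anchors have size~4, the
active data cells have size 8 or~12, and all other cells have size 12
or~16. Number the cells from~1, and number the buffers $0,\ldots,t$. Let
buffer~$j$ consist of cells $\pi_j,\ldots,\pi_j+G+1$. The anchor of~$v_j$
is then cell $\alpha_j=\pi_{j-1}+G+2$, and its data cells are
$\alpha_j+1,\ldots,\alpha_j+\beta$.
\begin{description}
\item[\em Step 4.] Apply $\Place$ with the following $16$-template. Its
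non-free slots are numbered $1,\ldots,\pi_t+1$. For $0\le j\le t$, slots
$\pi_j$ and $\pi_j+1$ are exact, and gap~$j$ lies between them. Gaps $0$
and~$t$ have $G$ slots, and the other gaps have $2F$ slots. All remaining
slots are ordinary. For $1\le j\le t$ and each $(a,b)\in A_{vv_j}$, slot
$\alpha_j-\delta(j,a,b)$ has threshold~2, and the slots
$\alpha_j-\delta(j,a,b)+i$ with $i\in\code(b)$ have threshold~10. Every
other ordinary slot has threshold~6.
\item[\em Step 5.] Apply $\Add(\rho)$, where $\rho$ lists the thresholds of
the non-exact slots of Step~4.
\item[\em Step 6.] Each buffer now has $G$ cells, as shown below. Add $-16$
to all but two cells of each buffer, and undo Step~3 on all other cells.
\end{description}
For $0\le\delta\le G$, the window of slots
$\alpha_j-\delta,\ldots,\alpha_j-\delta+\beta$ lies strictly between
$\pi_{j-1}+1$ and~$\pi_j$. The windows for distinct triples $(j,a,b)$,
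with $\delta=\delta(j,a,b)$, are disjoint. So Step~4 is well defined.

\begin{lem}\label{lem:tester}
The tester for~$v$ transforms $C(I)$ into some string iff there are values
$a,b_1,\ldots,b_t$ such that
\begin{equation}\label{eq:test}
(a,b_j)\in A_{vv_j}\quad\text{and}\quad\code(b_j)\subseteq I_{v_j}
\qquad\text{for } 1\le j\le t.
\end{equation}
In that case the only possible result is $C(I)$.
\end{lem}
\begin{proof}
Consider a placement in Step~4. There are $G$ more cells than non-free
slots, so the gaps hold $G$ cells in all. Let $\delta_j$ be the number of
cells in gaps $0,\ldots,j-1$. The sizes of the gaps permit exactly the
sequences with
\begin{equation}\label{eq:shifts}
0\le\delta_j\le G\quad(1\le j\le t),\qquad
0\le\delta_{j+1}-\delta_j\le2F\quad(1\le j<t).
\end{equation}
A non-free slot~$\pi$ between gaps $j-1$ and~$j$ holds cell
$\pi+\delta_j$. No displacement exceeds~$G$, so gap~$j$ and its two exact
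slots hold only cells of buffer~$j$. These meet their thresholds.

Cells of size at least 12 meet every ordinary threshold, so only the
active anchors and data cells impose further conditions. The anchor
of~$v_j$ lies in slot $\alpha_j-\delta_j$, and needs threshold~2. This
means that $\delta_j=\delta(j,a_j,b_j)$ for some $(a_j,b_j)\in A_{vv_j}$.
The data cells of~$v_j$ then lie in the corresponding window, and they
meet their thresholds iff $\code(b_j)\subseteq I_{v_j}$.
By~(\ref{eq:same}), condition~(\ref{eq:shifts}) holds iff all the $a_j$'s
are equal. Thus a placement exists iff (\ref{eq:test}) can be satisfied.

After Step~4 all runs have length at most~18. By Lemmas \ref{lem:add}
and~\ref{lem:place}, Step~5 yields the concatenation of the strings held
by the non-exact slots. Whatever the placement, this is the result of
Step~3 with two cells removed from each buffer. Step~6 turns it
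into~$C(I)$.
\end{proof}

The {\em eraser} consists of the three rows $\cell6^{k(\beta+3)+2}$,
$\cell4^{k(\beta/2+3)+2}$ and~$\varepsilon$. Its first row transforms
every $C(I)$ into a copy of its second row, so the eraser transforms
$C(I)$ into~$\varepsilon$.

The program $(s_0,\ldots,s_r)$ is the loader, then the $k$ testers, then
the eraser. So $r=12k+5$ is odd, and $s_r=\varepsilon$. All cells have
size at most~34, and
\begin{equation}\label{eq:width}
|s_i|=O(k\beta+\Delta G)=O\bigl((k+D\Delta(D+\Delta))\log D\bigr).
\end{equation}
The indices of the spreading rows differ by at least~4, and they lie
between $1$ and $r-8$.

\begin{lem}\label{lem:program}
\leavevmode
\begin{description}
\item[\rm (a)] If $S$ has a solution, the program is solvable. If the
program has a trace $q_0,\ldots,q_{r-1}$, then $S$ has a solution.
\item[\rm (b)] Let $1\le i<r$, and let $q_0,\ldots,q_{i-1}$ be any trace.
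Then $q_{i-1}$ starts with~$0$ and ends with~$1$. If $s_i$ is a spreading
row, the runs of $q_{i-1}$ have length at most~$16$. Otherwise $q_{i-1}$
has as many runs as~$s_i$.
\item[\rm (c)] $\sum_{i=0}^r(-1)^i|s_i|=0$.
\end{description}
\end{lem}
\begin{proof}
(a) Given a solution~$f$, use the certificate $I_v=\code(f(v))$.
Conversely, a trace gives a certificate that satisfies~(\ref{eq:test}) for
every~$v$. Since $v\in\Gamma(v)$, each $I_v$ contains a code. Since
$\sum_v|I_v|=k\beta/2$, it follows that $I_v=\code(f(v))$ for a unique
value~$f(v)$. In~(\ref{eq:test}) we therefore have $b_j=f(v_j)$, and the
form of $A_{vv}$ gives $a=f(v)$. So $f$ is a solution.

(b) All the strings that can occur in a trace were determined in
Lemmas \ref{lem:add}, \ref{lem:place} and~\ref{lem:tester} and in the
descriptions of the loader and eraser. Each has the stated properties.

(c) An operation $\Add(\rho)$ contributes $2\sum_j\rho_j$ to the sum, and
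$\Place(\theta)$ contributes $-2\sum_j\theta_j$. The sets $A_{vv'}$ affect
only the ordinary thresholds in Step~4, and Step~5 cancels these. So the
sum is unchanged if every $A_{vv'}$ is replaced by the set of all pairs
$(a,a)$. The program is then solvable, and the sum telescopes to~0 because
$|s_0|=|q_0|$ and $|s_i|=|q_{i-1}|+|q_i|$.
\end{proof}

\paragraph*{The string $w_S$.}
There is no spare symbol with which to separate the rows. We instead wrap
each row in two layers. The outer layer, the {\em timer}, forces the row
boundaries. The inner layer, the {\em margin}, keeps the timer from
interfering with the program.

Let $\sigma_i=i\bmod 2$, and let $\lambda$ be the least odd integer with
$\lambda\ge r+\max_i|s_i|$. Let $M_i(\mu,q)$ be the string~$q$ preceded by
$\lambda-i$ alternating blocks $0^\mu,1^\mu$, the last of which
is~$1^\mu$, and followed by $\lambda-i+1$ such blocks, the first of which
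is~$0^\mu$. For $\mu>0$ it starts and ends with~$\sigma_{i+1}$. Also
\begin{equation}\label{eq:margin}
M_{i-1}(\mu,q)=\sigma_i^\mu\,M_i(\mu,q)\,\sigma_i^\mu.
\end{equation}
Set $\mu_i=16$ if $s_i$ is a spreading row, $\mu_i=2$ if $s_{i-1}$ is a
spreading row, $\mu_r=0$, and $\mu_i=4$ otherwise. Define
\[
x_0=M_0(4,s_0),\qquad
x_i=\sigma_i^{\mu_{i-1}}\,M_i(\mu_{i-1}+\mu_i,\,s_i)\,\sigma_i^{\mu_{i-1}}
\quad(1\le i\le r).
\]
Next put
\[
W=250,\quad \ell=\max_i|x_i|,\quad c=10\bigl((r+1)W+\ell\bigr),\quad
c_i=c+iW+\mu_i/2.
\]
For $1\le i\le r$ the timer is
$T_i=\sigma_i^{c_i-c_{i-1}}(\sigma_i\sigma_{i-1})^{c_{i-1}}$. It has $c_i$
copies of~$\sigma_i$ and $c_{i-1}$ copies of~$\sigma_{i-1}$, and it ends
with~$\sigma_{i-1}$. Finally, let
\[
X_0=0^{c_0}x_0\,0^{c_0},\qquad X_i=T_i\,x_i\,T_i^{\mathrm{rev}}
\quad(1\le i\le r),
\]
\[
w_S=0\,1^{2c_r}\,0\;X_rX_{r-1}\cdots X_1X_0.
\]
The rows appear in decreasing order. This does no harm, since the relation
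$x\in Q\odot Q'$ is symmetric in $Q$ and~$Q'$.

We have $4c\le|X_i|\le5c$ for $i\ge1$. Hence
$|w_S|=O(rc)=O(r(r+\max_i|s_i|))$, and (\ref{eq:width}) gives the length
stated in Theorem~\ref{thm:main}(b). The construction clearly takes
polynomial time. We prove the easier direction of its correctness first.

\begin{lem}\label{lem:complete}
If $S$ has a solution, then $w_S$ is a square.
\end{lem}
\begin{proof}
Take a trace $q_0,\ldots,q_r$ of the program with $q_r=\varepsilon$, and
put
\begin{equation}\label{eq:R}
R_i=\sigma_i^{c_i}\,M_i(\mu_i,q_i)\,\sigma_i^{c_i}.
\end{equation}
By~(\ref{eq:margin}),
$x_i\in M_{i-1}(\mu_{i-1},q_{i-1})\odot M_i(\mu_i,q_i)$, and so
$X_i\in R_{i-1}\odot R_i$. Also $R_r=1^{2c_r}$ and $R_0=X_0$. The
automaton pushes $0\,1^{2c_r}$ and pops the~$0$. For $i=r,\ldots,1$ it
pops $R_i$ and pushes $R_{i-1}$ while reading~$X_i$. It then pops $R_0$
while reading~$X_0$.
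\end{proof}

\begin{dfn}
Given an accepting computation for~$w_S$, let $R_i$ be the queue contents
just before $X_i$ is read. The computation satisfies the
{\em Row Condition} if $R_0=X_0$ and $X_i\in R_{i-1}\odot R_i$ for
$1\le i<r$.
\end{dfn}

Theorem~\ref{thm:row} will show that this condition always holds. For the
moment we assume it.

\begin{lem}\label{lem:sound}
If an accepting computation for~$w_S$ satisfies the Row Condition, then
$S$ has a solution.
\end{lem}
\begin{proof}
We show by induction on $i<r$ that the program has a trace
$q_0,\ldots,q_i$ for which (\ref{eq:R}) holds. This suffices, by
Lemma~\ref{lem:program}(a). The case $i=0$ is the equation $R_0=X_0$.

Let $1\le i<r$. Write $\sigma=\sigma_i$, $\tau=\sigma_{i-1}$ and
$Q=M_{i-1}(\mu_{i-1},q_{i-1})$. So $Q$ starts and ends with~$\sigma$, and
$R_{i-1}=\tau^{c_{i-1}}Q\,\tau^{c_{i-1}}$. Fix a splitting of~$X_i$ into
$R_{i-1}$ and~$R_i$. The timer $T_i$ has only $c_{i-1}$ copies of~$\tau$,
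and it ends with one. Hence $Q$ starts after~$T_i$, and by symmetry $Q$
lies inside~$x_i$. Thus there are $e,e'\ge0$ and a string~$z$ with
\[
x_i\in(\tau^eQ\,\tau^{e'})\odot z,\qquad R_i=Yz\,Y',
\]
where $Y\in\sigma^{c_i}\odot\tau^e$ and $Y'\in\sigma^{c_i}\odot\tau^{e'}$.
We must show that $e=e'=0$, and that $z=M_i(\mu_i,q_i)$ for some $q_i$
with $s_i\in q_{i-1}\odot q_i$.

\medskip\noindent{\em Case a.} $s_i$ is not a spreading row. By
Lemma~\ref{lem:program}(b), $Q$ has as many runs as~$x_i$. So $e=e'=0$,
and the $j$-th run of~$Q$ lies in the $j$-th run of~$x_i$. This gives $z$
the required form.

\medskip\noindent{\em Case b.} $s_i=\cell{20}^K$ is a spreading row. Then
$\mu_{i-1}=4$, $\mu_i=16$, $\mu_{i+1}=2$ and $i+1<r$. By the Row
Condition, $R_i$ is a subsequence of~$X_{i+1}$. Each of $Y$ and~$Y'$ has
$c_i$ copies of~$\sigma$, so the timer argument just given shows that
$z$ is a subsequence of~$x_{i+1}$.

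Let $p=\lambda-i$ and $N=2p+1+2K$, and note that $p\ge2K$. Number the runs
of~$x_i$ as $0,\ldots,N+1$, and those of $x_{i+1}$ as $1,\ldots,N$. In both
strings the even-numbered runs consist of~$\sigma$'s. Runs $0$ and $N+1$
of~$x_i$ have length~4, and its other runs have length~20. The first $p+1$
and the last $p+2$ runs of $x_{i+1}$ have length at most~18, because the
end slots of a template are not free.

Let $Q$ begin in run~$2t$ of~$x_i$ and end in run $N+1-2t'$. Since $Q$ has
at least $2p+3$ runs, we have $t+t'\le K$. Write $z=z_Lz_Mz_R$, where
$z_M$ comes from runs $2t+1,\ldots,N-2t'$. Each of these runs gives
$R_{i-1}$ symbols from at most one run of~$Q$, and hence at most 16
symbols. So $z_M$ has exactly $N-2t-2t'$ runs.

We claim that if $z_L\ne\varepsilon$, then $z_L$ has more than $18t$
copies of~$\sigma$. This is clear for $t=0$. For $t\ge1$, runs
$0,2,\ldots,2t-2$ belong entirely to~$z_L$, and so do at least 16 symbols
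of run~$2t$. This makes at least $20t$ copies, and in particular
$z_L\ne\varepsilon$.

Runs $1,\ldots,2t+1$ of~$x_{i+1}$ contain at most $18t$ copies
of~$\sigma$. So, when $z$ is embedded in~$x_{i+1}$, the part $z_M$ starts
in run $2t+1$ or later, and strictly later if $z_L\ne\varepsilon$.
Symmetrically, it ends in run $N-2t'$ or earlier, and strictly earlier if
$z_R\ne\varepsilon$. Counting the runs of~$z_M$ now forces
$z_L=z_R=\varepsilon$. Therefore $t=t'=0$ and $e=e'=0$.

Now $z$ and $x_{i+1}$ both have $N$ runs. Hence the first $p+1$ and last
$p+2$ runs of~$z$ have length at most~18. So $Q$ uses a symbol from each of
the first $p+2$ and last $p+3$ runs of~$x_i$. It follows that the first
$p+1$ and last $p+2$ runs of~$x_i$ give $Q$ exactly its first $p+1$ and
last $p+2$ runs. These are the margins of~$Q$. Thus $q_{i-1}$ is the part
of~$Q$ inside~$s_i$, and $z=M_i(16,q_i)$ with $s_i\in q_{i-1}\odot q_i$.
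\end{proof}

\paragraph*{The Row Condition.}
In view of Lemmas \ref{lem:complete} and~\ref{lem:sound}, only the
following remains to be proved.

\begin{thm}\label{thm:row}
Every accepting computation for~$w_S$ satisfies the Row Condition.
\end{thm}

The prefix of~$w_S$ forces a large imbalance between $0$'s and $1$'s onto
the queue. One pass through the queue can remove only a bounded amount of
it, and removes the most when the pass ends at a row boundary. The lengths
were chosen so that the computation cannot afford to miss any boundary.

Let the {\em height} $h(y)$ of a string be its number of $1$'s minus its
number of~$0$'s. Let $n=|w_S|$, and let $m_i$ be the number of symbols
before~$X_i$. We call the times $m_r<\cdots<m_0$ {\em boundaries}, and say
that a time~$p$ is {\em near}~$m_i$ if $|p-m_i|\le W$. Put
\[
\kappa=2c_r-2+W,\qquad H(p)=h(w_S[1..p])-\kappa,\qquad \varphi=c-W/2.
\]

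\begin{lem}\label{lem:heights}
For $m_r-1\le p\le m_0+W$ we have $|H(p)|\le W$, with equality only at
boundaries. In the same range, $|H(p)|\le60$ if $p$ is near no boundary.
For $p\ge m_0+W$ we have $H(p)\le0$, and $H(n)=-2\varphi$.
\end{lem}
\begin{proof}
Let $i\ge1$, and for the moment count $\sigma_i$ as $+1$ and the other
symbol as~$-1$. Cells have height~0. The margins of~$x_i$ oscillate
between heights $\mu_{i-1}$ and $-\mu_i$, and end at $\mu_{i-1}-\mu_i$. So
every prefix of~$x_i$ has absolute height at most $16+34=50$. The timer
has height $c_i-c_{i-1}=W+(\mu_i-\mu_{i-1})/2$, which is within 8 of~$W$.
Hence $X_i$ has height~$2W$.

Since $H(m_r)=-W$ and $r$ is odd, it follows that $H(m_i)=(-1)^iW$ for
all~$i$. Along the first $c_i-c_{i-1}$ symbols of~$X_i$, the function~$H$
moves monotonically from $\pm W$ to within 8 of~0. Along the last
$c_i-c_{i-1}$ symbols it moves monotonically from within 8 of~0
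to~$\mp W$. In between, $|H|\le58$.

Finally, $H(m_r-1)=1-W$, and $X_0$ starts with $c_0\ge W+\ell$ zeros and
contains at most $\ell$ ones. Also $h(X_0)=4-2c_0=-2c$, so
$H(n)=W-2c=-2\varphi$.
\end{proof}

Fix an accepting computation. Let $u$ be the string it pushes, and put
$U(t)=h(u[1..t])-\kappa/2$. If $t$ symbols have been pushed and $t'$
popped by time~$p$, then $p=t+t'$ and $H(p)=U(t)+U(t')$. In particular,
$U(n/2)=-\varphi$.

The first symbol of~$w_S$ is pushed, and it blocks the queue while the
next $2c_r$ symbols are read. So these are pushed too. Let $t_{-1}=0$ and
$p_0=t_0=2c_r+1=m_r-1$. For $j\ge1$, let $p_j$ be the time of the
$t_{j-1}$-th pop, and let $t_j$ be the number of pushes by time~$p_j$. Both
sequences are nondecreasing, and for $j\ge0$,
\begin{equation}\label{eq:chain}
p_j=t_{j-1}+t_j,\qquad H(p_j)=U(t_{j-1})+U(t_j).
\end{equation}
Moreover,
\begin{equation}\label{eq:start}
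U(t_0)=2c_r-1-\kappa/2=c_r-W/2=\varphi+rW.
\end{equation}

\begin{lem}\label{lem:spacing}
There is a largest $J$ with $p_J\le m_0+W$, and $p_j-p_{j-1}\ge3c$ for
$1\le j\le J$.
\end{lem}
\begin{proof}
Suppose $0\le j\le2r$ and $p_j\le m_0+W$. By (\ref{eq:chain}),
(\ref{eq:start}) and Lemma~\ref{lem:heights}, we have
$|U(t_j)|\ge\varphi+rW-jW\ge\varphi-rW$. Hence
\[
t_j-t_{j-1}\ge|U(t_j)-U(t_{j-1})|=|2U(t_j)-H(p_j)|
\ge2c-2(r+1)W\ge\tfrac32c.
\]
If also $j\ge1$, then $p_j-p_{j-1}=t_j-t_{j-2}\ge3c$. Since
$m_0+W-p_0\le5cr+W+1<6cr$, we must have $p_{2r}>m_0+W$. So $J$ exists,
$J<2r$, and the estimate applies to all $j\le J$.
\end{proof}

\begin{lem}\label{lem:end}
$|U(t_J)|\le\varphi$.
\end{lem}
\begin{proof}
The last $c_0$ symbols of~$w_S$ are zeros. At least half of them cause
pops, since the queue ends empty. So $u$ ends with at least $\ell$ zeros.
For $t\ge t_J$, the suffix $u[t+1..n/2]$ is popped after time
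$p_{J+1}>m_0$. It is thus a subsequence of~$X_0$, and has at most $\ell$
ones. If it has any ones, it also has the final $\ell$ zeros of~$u$. So
its height is at most~0, and $U(t)\ge U(n/2)=-\varphi$.

This applies to both $t_J$ and~$t_{J+1}$. By Lemma~\ref{lem:heights} we
have $H(p_{J+1})\le0$, and so also
$U(t_J)=H(p_{J+1})-U(t_{J+1})\le\varphi$.
\end{proof}

\begin{lem}\label{lem:hit}
$J=r$, and $p_j=m_{r-j}$ for $1\le j\le r$.
\end{lem}
\begin{proof}
By (\ref{eq:chain}), (\ref{eq:start}) and Lemma~\ref{lem:end},
\begin{equation}\label{eq:budget}
\sum_{j=1}^J|H(p_j)|\ \ge\ |U(t_0)|-|U(t_J)|\ \ge\ rW.
\end{equation}
Call a boundary {\em hit} if one of $p_0,\ldots,p_J$ is near it, and call
one of these times {\em stray} if it is near no boundary. By
Lemma~\ref{lem:spacing}, each boundary is hit at most once. The boundary
$m_r$ is hit by~$p_0$. Let $g$ be the number of boundaries that are not
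hit.

Every stray time lies in an interval $[m_i,m_{i-1}]$, of length at
most~$5c$. Any three of $p_0,\ldots,p_J$ span at least $6c>5c+2W$. So such
an interval contains at most two stray times, and it contains none if both
its ends are hit. There are therefore at most $4g$ stray times.
Lemma~\ref{lem:heights} and~(\ref{eq:budget}) give
\[
rW\le(r-g)W+4g\cdot60=rW-10g.
\]
Thus $g=0$. So no time is stray, $J=r$, and $p_j$ is near $m_{r-j}$. Now
(\ref{eq:budget}) forces $|H(p_j)|=W$ for $1\le j\le r$, and hence
$p_j=m_{r-j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:row}]
Between times $p_j$ and~$p_{j+1}$ the automaton pops exactly the queue
contents at time~$p_j$, and pushes exactly the queue contents at
time~$p_{j+1}$. By Lemma~\ref{lem:hit}, this gives
$X_i\in R_{i-1}\odot R_i$ for $1\le i<r$. For $j=0$ it gives
$0X_r\in(0\,1^{2c_r})\odot R_{r-1}$. Taking lengths, and using that $r$ is
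odd,
\[
|X_0|-|R_0|=2c_r+\sum_{i=0}^r(-1)^i|X_i|.
\]
Let $f_i=2c_i+\mu_i(2(\lambda-i)+1)$. Then $|X_0|=f_0+|s_0|$, and
$|X_i|=f_{i-1}+f_i+|s_i|$ for $i\ge1$. By Lemma~\ref{lem:program}(c), the
alternating sum equals $-f_r=-2c_r$. So $|R_0|=|X_0|$. The queue~$R_0$
must be emptied while $X_0$ is read, so every symbol of~$X_0$ causes a
pop. Hence $R_0=X_0$.
\end{proof}

This establishes the Row Condition, and with it Theorem~\ref{thm:main}.

\end{document}
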